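\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{$\D$-maximal sets and their ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cholak, Gerdes and Lange sorted the $\D$-maximal sets into ten Types,
according to how the ideal of c.e.\ sets disjoint from the given set is
generated. They showed that each Type has complete and incomplete members,
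that six Types are single orbits, and that the other four contain infinitely
many orbits. We give a short proof of their theorem. One $e$-state
construction, with no priority tree, realizes any uniformly generated ideal
in any high degree. Explicit examples of ideals then separate the Types and
the orbits. It also follows that every $\D$-maximal set is automorphic to a
complete set.
\end{abstract}

\maketitle

\section{Introduction}

Inclusion makes the computably enumerable (c.e.) sets into a lattice $\E$.
Two c.e.\ sets are \emph{automorphic} if an automorphism of $\E$ sends one to
the other, and the classes of this relation are the \emph{orbits} of $\E$.
Much work on $\E$ has been directed at the following question.

\begin{question}
Which natural classes of c.e.\ sets are orbits, and which orbits contain a
Turing complete set?
\end{question}

Soare \cite{Soare74} showed that all maximal sets are automorphic. Further
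orbits were found by Downey and Stob \cite{DS} (hemimaximal sets), by Cholak,
Downey and Herrmann \cite{CDH} (Herrmann and hemi-Herrmann sets), and by
Cholak and Harrington \cite{CH} (sets with special lists). All these sets are
\emph{$\D$-maximal} in the sense of Herrmann and Kummer \cite{HK}, who also
built $\D$-maximal sets of other kinds.

Cholak, Gerdes and Lange \cite{CGL} organized these examples by means of the
ideal $\D(A)$ of c.e.\ sets disjoint from $A$. They distinguished ten
\emph{Types} of generating sets for this ideal. Their main theorem, stated
below as Theorem~\ref{T:main}, gives complete and incomplete $\D$-maximal sets
of every Type, identifies the first six Types with known orbits, and finds
infinitely many orbits in each of the last four.

Our purpose is to give a simpler proof of that theorem. The only earlier proof
known to us is the original one. It treats Types 7--9 by a $\Pi^0_2$ tree
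argument incorporating Lachlan's constructions of hyperhypersimple sets and
small major subsets. It treats Type 10 by modifying a construction of Cholak
and Nies \cite{CN}, and for Types 1--6 it draws on the four papers on orbits
cited above.

We separate the task of making a set $\D$-maximal from that of controlling its
Type. Theorem~\ref{T:realize} says that \emph{every} uniformly generated ideal
is isomorphic to $\D(A)$ for a $\D$-maximal set $A$, of any prescribed high
degree. Its proof is the only stage-by-stage construction in the paper, and the
Types play no part in it. After that we need only write down ideals and tell
them apart. The main device is the \emph{order} of an ideal, which measures
how much its generators must overlap. One diagonal argument about order both
separates Types 9 and 10 from the lower Types and splits them into infinitely
many orbits.

Along the way we find that $\D(A)$ determines the orbit of a $\D$-maximal set
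$A$. Hence every such orbit contains a complete set
(Corollary~\ref{C:complete}), which answers a question left open in
\cite[\S4]{CGL} and \cite[\S4]{Cholak}.

The three classical theorems that we quote are stated in \S\ref{S:quoted}. No
result of \cite{CGL} is used. We study ideals in \S\ref{S:ideals}, prove the
main theorem in \S\ref{S:main}, and give the construction in
\S\ref{S:build}, which depends on nothing after Lemma~\ref{L:patch}.

\section{Background and definitions}

Our notation follows \cite{Soare87}. In particular $X\subseteq^*Y$ means that
$X-Y$ is finite, and $\sqcup$ denotes disjoint union. Infinite computable sets
of tuples are identified with $\omega$. We often use the fact that if a
computable set $R$ is almost contained in a disjoint union
$G_0\sqcup\dots\sqcup G_m$ of c.e.\ sets, then each $R\cap G_i$ is computable.

An automorphism of $\E$ permutes the singletons. So the automorphisms of $\E$
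are given by the permutations $p$ of $\omega$ such that $p$ and $p^{-1}$ carry
c.e.\ sets to c.e.\ sets. Such permutations also preserve computability.

\subsection{$\D$-maximal sets and known examples}

\begin{definition}
Let $A$ be a noncomputable c.e.\ set, and let $\D(A)$ be the family of c.e.\
sets disjoint from $A$.
\begin{enumerate}
\item[(i)] $A$ is \emph{$\D$-maximal} if each c.e.\ set $W$ satisfies
$W\subseteq^*A\cup D$ or $W\cup A\cup D=^*\omega$ for some $D\in\D(A)$.
It is \emph{maximal} if $D=\emptyset$ always suffices.
\item[(ii)] $A$ is \emph{Herrmann} if it is $\D$-maximal and each $D\in\D(A)$
is contained in a computable $C\in\D(A)$ with $C-D$ infinite.
\item[(iii)] $A$ is \emph{hemimaximal} (\emph{hemi-Herrmann}) if $A\sqcup D$
is maximal (Herrmann) for some noncomputable $D\in\D(A)$.
\item[(iv)] An \emph{$A$-special list} is a sequence $F_0=A,F_1,F_2,\dots$ of
pairwise disjoint noncomputable c.e.\ sets such that each c.e.\ set $W$
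satisfies $W\subseteq^*F$ or $W\cup F=^*\omega$ for some finite union $F$ of
the $F_i$.
\end{enumerate}
\end{definition}

\subsection{Results that we quote}\label{S:quoted}

\begin{theorem}[Martin \cite{Martin}; Sacks \cite{Sacks}]\label{T:high}
Every high c.e.\ degree computes a function that dominates all total
computable functions. Besides $\mathbf{0}'$, there is an incomplete high
c.e.\ degree.
\end{theorem}

\begin{theorem}[Lachlan \cite{Lachlan}]\label{T:major}
There are c.e.\ sets $E\subseteq C$ such that $C-E$ is infinite and every
computable subset of $C$ is almost contained in $E$. (Take for $E$ a major
subset of a noncomputable c.e.\ set $C$.)
\end{theorem}

\begin{theorem}[Downey and Stob \cite{DS}]\label{T:DS}
Any two hemimaximal sets are automorphic.
\end{theorem}

Theorem~\ref{T:DS} is one of the orbit theorems quoted in \cite{CGL}, and we
derive the others from it. In the main theorem it is needed only for the
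assertion that Types 1--6 are single orbits.

\section{Ideals and their generating sets}\label{S:ideals}

\subsection{The ten Types}

\begin{definition}
An \emph{ideal on} $X\subseteq\omega$ is a family $\I$ of c.e.\ subsets of $X$
that contains the finite subsets of $X$, is closed under finite unions and
c.e.\ subsets, and does not contain $X$. A family $\G\subseteq\I$
\emph{generates} $\I$ if every member of $\I$ is almost contained in a finite
union of members of $\G$. We call $U\in\I$ a \emph{summand} if $W-U$ is c.e.\
for all $W\in\I$.
\end{definition}

If $A$ is c.e.\ and noncomputable, then $\D(A)$ is an ideal on $\overline A$.
Computable members of an ideal are summands, and so are finite unions from a
pairwise disjoint generating set.

\begin{definition}[\cite{CGL}]
In the following list the $R_i$ are infinite, computable and pairwise
disjoint, the $D_i$ are noncomputable, and $i$ ranges over $\omega$. A
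generating set is of
\begin{description}
\item[Type 1, 2, 3] if it is $\{\emptyset\}$, $\{R_0\}$, $\{D_0\}$,
respectively;
\item[Type 4] if it is $\{R_i\}_i$;
\item[Type 5] if it is $\{D_0\}\cup\{R_i\}_i$, with $D_0$ disjoint from all
the $R_i$;
\item[Type 6] if it is $\{D_i\}_i$, with the $D_i$ pairwise disjoint;
\item[Type 7] if it is $\{D_0\}\cup\{R_i\}_i$, with $D_0$ meeting infinitely
many $R_i$;
\item[Type 8] if it is $\{D_i\}_i\cup\{R_i\}_i$, with the $D_i$ pairwise
disjoint;
\item[Type 9] if it is $\{D_i\}_i\cup\{R_i\}_i$ and, for each $i$, we have
$D_i\subseteq D_{i+1}$, the set $D_{i+1}-D_i$ is not c.e., and $R_j-D_i$ is
infinite for infinitely many $j$;
\item[Type 10] if it is $\{D_i\}_i$ and, for each $i$, we have
$D_i\subseteq D_{i+1}$ and $D_{i+1}-D_i$ is not c.e.
\end{description}
The \emph{Type} of an ideal is the least Type of a generating set for it. The
Type of $A$ is that of $\D(A)$.
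\end{definition}

\begin{lemma}\label{L:basic}
Let $A$ be c.e.\ and noncomputable, and let $\G\subseteq\D(A)$. Then $A$ is
$\D$-maximal and $\G$ generates $\D(A)$ if and only if each c.e.\ set $W$
satisfies
\[
W\subseteq^*A\cup G\quad\text{or}\quad W\cup A\cup G=^*\omega
\]
for some finite union $G$ of members of $\G$.
\end{lemma}

\begin{proof}
The condition is clearly necessary, and it implies $\D$-maximality. For
$W\in\D(A)$ the second alternative would make $\overline A$ c.e., so
$W\subseteq^*G$.
\end{proof}

\subsection{Isomorphisms of ideals}

Let $\I$ and $\J$ be ideals on $X$ and $Y$. An \emph{isomorphism} from $\I$ to
$\J$ is a bijection $\theta\colon X\to Y$ such that $\theta$ and $\theta^{-1}$
carry members to members, and computable members to computable members.
Isomorphic ideals have the same Type. An automorphism of $\E$ sending $A$ to
$\hat A$ restricts to an isomorphism $\D(A)\cong\D(\hat A)$.

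\begin{lemma}\label{L:patch}
Suppose that $X_0\subseteq X$ almost contains each member of $\I$, and
$Y_0\subseteq Y$ almost contains each member of $\J$. Let
$\theta\colon X_0\to Y_0$ be a bijection such that $\theta$ and $\theta^{-1}$
carry the members contained in their domains to members, and the computable
ones to computable members. Then $\I\cong\J$.
\end{lemma}

\begin{proof}
Since $\I$ is countable and $X\notin\I$, some infinite $Z\subseteq X$ has
finite intersection with every member of $\I$. Choose $Z'\subseteq Y$ in the
same way for $\J$. The sets
\[
P=Z\cup(X-X_0)\cup\theta^{-1}(Z'),\qquad
Q=Z'\cup(Y-Y_0)\cup\theta(Z)
\]
are infinite, and they have finite intersection with the members of $\I$ and
$\J$ respectively. Moreover $\theta$ maps $X-P$ onto $Y-Q$. Use $\theta$ on
$X-P$ and any bijection $P\to Q$ on $P$. This changes the image and preimage
of each member only finitely.
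\end{proof}

\subsection{Ideals and orbits}

The next theorem is proved in \S\ref{S:build}.

\begin{theorem}\label{T:realize}
Let $\I$ be an ideal on $\omega$ generated by a uniformly c.e.\ sequence, and
let $\mathbf d$ be a high c.e.\ degree. There is a $\D$-maximal set
$A\in\mathbf d$ with $\D(A)\cong\I$.
\end{theorem}

The following lemma is not new, nor is the idea of using it to assemble
automorphisms piece by piece. Both grew out of \cite{Soare74}; see \cite{CH}.
We include a quick derivation of the lemma.

\begin{lemma}\label{L:inside}
For any noncomputable c.e.\ sets $X$ and $\hat X$ there is a bijection
$\pi\colon X\to\hat X$ such that $\pi$ and $\pi^{-1}$ carry c.e.\ sets to
c.e.\ sets and computable sets to computable sets.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{T:realize} to the ideal generated by $X$, obtaining $A$ and
an isomorphism $\theta$. The noncomputable set $\theta(X)$ generates $\D(A)$,
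so $A\sqcup\theta(X)$ is maximal by Lemma~\ref{L:basic}. Thus $\theta(X)$ is
hemimaximal. Obtain $\hat\theta$ from $\hat X$ in the same way.
Theorem~\ref{T:DS} gives an automorphism $p$ sending $\theta(X)$ to
$\hat\theta(\hat X)$. Let $\pi$ be the restriction of
$\hat\theta^{-1}p\,\theta$ to $X$.
\end{proof}

\begin{theorem}\label{T:orbit}
Two $\D$-maximal sets $A$ and $\hat A$ are automorphic if and only if
$\D(A)\cong\D(\hat A)$.
\end{theorem}

\begin{proof}
We have already noted one direction. For the other, let $\theta$ be an
isomorphism, take $\pi\colon A\to\hat A$ from Lemma~\ref{L:inside}, and put
$p=\pi\cup\theta$. By symmetry it suffices to show that $p(W)$ is c.e.\
whenever $W$ is.

There is $D\in\D(A)$ with $W\subseteq A\cup D$ or $W\cup A\cup D=\omega$,
since finitely many exceptions can be added to $D$. In the first case
$p(W)=\pi(W\cap A)\cup\theta(W\cap D)$ is c.e. In the second case the
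reduction principle gives a computable $R\subseteq A\sqcup D$ with
$\overline R\subseteq W$. The sets $R\cap A$ and $R\cap D$ are computable, so
$p(R)$ is computable. Now $p(W)=\overline{p(R)}\cup p(W\cap R)$, and
$p(W\cap R)$ is c.e.\ by the first case.
\end{proof}

\begin{corollary}\label{C:complete}
The orbit of a $\D$-maximal set $A$ meets every high c.e.\ degree. In
particular, it contains a complete set.
\end{corollary}

\begin{proof}
Let $G_e$ copy $W_e$ until, if ever, $W_e$ is seen to meet $A$. The $G_e$
generate the ideal $\I$ on $\omega$ of c.e.\ sets almost disjoint from $A$.
Lemma~\ref{L:patch}, applied to the identity on $\overline A$, gives
$\I\cong\D(A)$. Now use Theorems~\ref{T:realize} and~\ref{T:orbit}.
\end{proof}

\section{$\D$-maximal sets of each Type}\label{S:main}

\begin{theorem}[Cholak, Gerdes and Lange {\cite[Theorem 4.1]{CGL}}]
\label{T:main}
Each of the ten Types contains both complete and incomplete $\D$-maximal sets.
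If $A$ is $\D$-maximal, then:
\begin{enumerate}
\item $A$ has Type 1 iff it is maximal;
\item $A$ has Type 2 iff $A\sqcup R$ is maximal for some infinite computable
$R\in\D(A)$;
\item $A$ has Type 3 iff it is hemimaximal;
\item $A$ has Type 4 iff it is Herrmann;
\item $A$ has Type 5 iff it is hemi-Herrmann;
\item $A$ has Type 6 iff there is an $A$-special list.
\end{enumerate}
The $\D$-maximal sets of a given Type form one orbit for Types 1--6, and
infinitely many orbits for Types 7--10.
\end{theorem}

In \S\ref{S:six} we prove (1)--(6), give an ideal of each of the first six
Types, and show that it is unique up to isomorphism. In \S\ref{S:order} and
\S\ref{S:rank} we give infinitely many nonisomorphic ideals of each remaining
Type. All our examples have uniformly c.e.\ generators. By
Theorems~\ref{T:high} and~\ref{T:realize}, each is therefore realized by a
complete and by an incomplete $\D$-maximal set. The statements about orbits
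then follow from Theorem~\ref{T:orbit}.

\subsection{The first six Types}\label{S:six}

\begin{lemma}\label{L:six}
An ideal with a generating set of Type $n\le6$ has Type $n$. Any two such
ideals, for the same $n$, are isomorphic.
\end{lemma}

\begin{proof}
A single generator is unique modulo finite sets, and an ideal generated by
infinitely many disjoint infinite sets has no single generator. So it remains
to separate Types 4, 5 and 6. If a member $G$ of a pairwise disjoint
generating set is almost contained in a computable member $R$ of the ideal,
then $G=^*R\cap G$ is computable. Hence a generating set of Type 5 or 6 rules
out one of Type 4. If $\{D_i\}_i$ is of Type 6, then any member $D$ of the
ideal is almost disjoint from some $D_i$. So $D$ and computable sets cannot
cover $D_i$, which rules out Type 5.

Given two generating sets of Type $n$, pair their members so that computable
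sets correspond. Map each generator onto its partner, by a computable
bijection if it is computable and by Lemma~\ref{L:inside} otherwise. A member
of either ideal is almost the union of its intersections with finitely many
generators, and it is computable iff these intersections are. So
Lemma~\ref{L:patch} applies to the union of our maps.
\end{proof}

For examples, fix a noncomputable c.e.\ set $K$ and put
$R_i=\{i\}\times\omega$ and $D_i=\{i\}\times K$. The families
\[
\{\emptyset\},\quad \{R_0\},\quad \{D_0\},\quad \{R_i\}_i,\quad
\{D_0\}\cup\{R_{i+1}\}_i,\quad \{D_i\}_i
\]
generate ideals on $\omega^2$ of Types 1 through 6.

\begin{proof}[Proof of (1)--(6)]
By Lemma~\ref{L:six}, it suffices to decide when a generating set of the given
Type exists. By Lemma~\ref{L:basic}, a set $D\in\D(A)$ generates $\D(A)$ iff
$A\sqcup D$ is maximal. This gives (1)--(3). The same lemma shows that
$\{D_i\}_i$ is a generating set of Type 6 iff $A,D_0,D_1,\dots$ is an
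$A$-special list, which gives (6).

For (4), let $\{R_i\}_i$ be of Type 4 and $D\in\D(A)$. If
$D\subseteq^*R_0\cup\dots\cup R_m$, then $D\cup R_0\cup\dots\cup R_{m+1}$ is
computable and exceeds $D$ by an infinite set. So $A$ is Herrmann. Conversely,
let $A$ be Herrmann and list $\D(A)$ as $Y_0,Y_1,\dots$. Put $C_0=\emptyset$,
and choose a computable $C_{i+1}\in\D(A)$ that contains $C_i\cup Y_i$ and
infinitely many other numbers. Then $\{C_{i+1}-C_i\}_i$ is of Type 4.

For (5), let $D\in\D(A)$ be noncomputable, so that $A\sqcup D$ is
noncomputable too. The condition of Lemma~\ref{L:basic} for $A$ and
$\{D\}\cup\{R_i\}_i$ is the same as that for $A\sqcup D$ and $\{R_i\}_i$. So
$D$ belongs to a generating set of Type 5 for $\D(A)$ iff $A\sqcup D$ is
$\D$-maximal of Type 4. Now apply (4).
\end{proof}

\subsection{Types 9 and 10: the order of an ideal}\label{S:order}

We borrow a notion from the theory of covering dimension.

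\begin{definition}
The \emph{order} of an ideal is the least $m\le\infty$ for which it has a
generating set in which no number belongs to more than $m$ generators.
\end{definition}

Order is preserved by isomorphisms, and ideals of Types 1--8 have order at
most~$2$. To obtain larger orders we index generators by a tree, as Cholak and
Nies \cite{CN} did for supersets of an $r$-maximal set. The lower bound is a
diagonalization of the kind familiar from the Ershov hierarchy.

Fix $n\ge2$ and c.e.\ sets $E\subseteq C$ with $C-E$ infinite. We work on the
set of triples $x=(\alpha,\vec e,y)$, where $y\in\omega$ and
$\alpha,\vec e\in\{0,\dots,y\}^n$. Put $\tilde E=\{x: y\in E\}$. For each
string $\beta\in\omega^{\le n}$ put
\[
G_\beta=\{x=(\alpha,\vec e,y):\ y\in C,\ \beta\preccurlyeq\alpha,\
x\in W_{e_j}\text{ whenever }|\beta|\le j<n\}.
\]
Let $\J_n(E,C)$ be generated by $\tilde E$ and the $G_\beta$. If $y\in C-E$
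and $W_{e_{n-1}}=\emptyset$, then $x$ lies in $G_\alpha$ and in no other
generator. Therefore
\begin{equation}\label{E:leaves}
\text{if $W\in\J_n(E,C)$, then $G_\alpha-W$ is infinite for almost all
$\alpha\in\omega^n$.}
\end{equation}
In particular, $\J_n(E,C)$ is an ideal.

\begin{lemma}\label{L:order}
The order of $\J_n(E,C)$ is $n+1$.
\end{lemma}

\begin{proof}
Merging $\tilde E$ with the generator indexed by the empty string shows that
the order is at most $n+1$.

Let $F_0,F_1,\dots$ list any generating set without repetition, padded with
empty sets if it is finite. We choose $k_0<\dots<k_n$ and
$\alpha\in\omega^n$ recursively. Given $\alpha\res j$, take $k_j$ so large
that $U_j=F_0\cup\dots\cup F_{k_j}$ almost contains $G_{\alpha\res j}$. If
$j<n$, almost cover $U_j$ by $\tilde E$ and finitely many $G_\beta$, and let
$\alpha(j)$ differ from all entries of these strings $\beta$.

Let $Y$ consist of the triples with this $\alpha$ and with $y\in C-E$. Then
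$Y$ misses $\tilde E$. If a set $G_\beta$ in the cover of $U_j$ meets $Y$,
then $\beta\preccurlyeq\alpha\res j$, and so
$G_\beta\cap Y\subseteq G_{\alpha\res j}$. Since also $Y\subseteq G_\alpha$,
we obtain
\[
U_j\cap Y=^*G_{\alpha\res j}\cap Y\qquad(j\le n).
\]
For $j<n$ choose $e_j$ with $W_{e_j}=\bigcup\{F_k:k_j<k\le k_{j+1}\}$, so that
$U_{j+1}=U_j\cup W_{e_j}$. Let $x=(\alpha,\vec e,y)$, where $y\in C-E$ is
large enough to avoid the finitely many exceptions above. Then $x\in U_n$, and
the definition of the $G_\beta$ gives
\[
x\in U_j\iff x\in U_{j+1}\text{ and }x\in W_{e_j}\qquad(j<n).
\]
If $x\in U_{j+1}$, then $x$ lies in one of $U_j$ and $W_{e_j}$, and by this
equivalence it lies in both. By downward induction, $x$ lies in $U_0$ and in
every $W_{e_j}$. Thus it belongs to $n+1$ of the $F_k$.
\end{proof}

\begin{lemma}
The ideal $\J_n(\emptyset,\omega)$ has Type 9. If $E$ and $C$ are as in
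Theorem~\ref{T:major}, then $\J_n(E,C)$ has Type 10.
\end{lemma}

\begin{proof}
Both ideals have order at least $3$, which excludes Types 1--8. In either
ideal take a generating sequence $U_0\subseteq U_1\subseteq\cdots$. If
infinitely many $U_i$ were summands, their successive differences would give a
pairwise disjoint generating set. So for all large $i$ the set $U_i$ is not a
summand. It is then noncomputable, and $U_j-U_i$ is not c.e.\ for all
sufficiently large $j$. Hence some subsequence is a generating set of Type 10.

In $\J_n(\emptyset,\omega)$ the sets $G_\alpha$ with $|\alpha|=n$ are
infinite, computable and pairwise disjoint. By \eqref{E:leaves}, adding them
to this subsequence gives a generating set of Type 9.

Now let $E$ and $C$ be as in Theorem~\ref{T:major}, and let $R$ be a
computable member of $\J_n(E,C)$. The projection of $R$ to the coordinate $y$
is computable and almost contained in $C$, hence almost contained in $E$.
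Each $y$ occurs in only finitely many triples, so $R\subseteq^*\tilde E$. If
$\{D_i\}_i\cup\{R_i\}_i$ were a generating set of Type 9, we would have
$\tilde E\subseteq^*D_i\cup R_0\cup\dots\cup R_i$ for some $i$. Then
$R_j\subseteq^*D_i$ for every $j>i$, a contradiction.
\end{proof}

Varying $n$ gives infinitely many nonisomorphic ideals of each of Types 9
and~10.

\subsection{Types 7 and 8: rank}\label{S:rank}

As in \cite{CGL}, we separate orbits of these Types by a Cantor--Bendixson
rank. We define it directly, and Theorem~\ref{T:realize} supplies the sets of
each finite rank.

For an arbitrary set $S\subseteq\omega$, say that $\rk(S)\ge0$ if $S$ is
infinite. Say that $\rk(S)\ge m+1$ if there are pairwise disjoint c.e.\ sets
$Z_0,Z_1,\dots$ with $\rk(S\cap Z_i)\ge m$ for all $i$. Finite sets have rank
$-1$, and $\rk(S)=\infty$ if $\rk(S)\ge m$ for all $m$. By induction and the
pigeonhole principle,
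\[
\rk(S\cup S')=\max\{\rk(S),\rk(S')\}.
\]
Infinite c.e.\ sets have rank $\infty$. An isomorphism of ideals preserves the
rank of every subset of a member, because the $Z_i$ may be taken inside that
member.

Let $H$ be c.e.\ with $\rk(\overline H)=n$, where $0\le n<\infty$. Then $H$ is
noncomputable. For $J=\{0\}$ or $J=\omega$, let $\K_J(H)$ be the ideal on
$J\times\omega\times\omega$ generated by the sets
\[
D_j=\{j\}\times\omega\times H,\qquad
R_{j,i}=\{j\}\times\{i\}\times\omega\qquad(j\in J,\ i\in\omega).
\]
Each $R_{j,i}-D_j$ is a copy of $\overline H$, and no generators other than
$D_j$ and $R_{j,i}$ meet $R_{j,i}$. Therefore, for $U\in\K_J(H)$,
\begin{equation}\label{E:columns}
\text{if $D_j\subseteq^*U$, then $R_{j,i}-U=^*R_{j,i}-D_j$ for almost all
$i$.}
\end{equation}

\begin{lemma}
The ideal $\K_J(H)$ has Type 7 if $J=\{0\}$ and Type 8 if $J=\omega$. Its
isomorphism type determines $n$.
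\end{lemma}

\begin{proof}
The displayed generators form a set of the stated Type. By \eqref{E:columns},
no $D_j$ is almost contained in a summand. This excludes Types 1--6, whose
generators are pairwise disjoint. If $J=\omega$, any member $D$ is almost
disjoint from some $D_j$. So $D$ and computable sets cannot cover $D_j$, which
excludes Type 7.

We claim that $n$ is the largest finite $m$ with the following invariant
property: there is a member $U_0$ such that, for each member
$U\supseteq^*U_0$, some member $W$ has $\rk(W-U)=m$. By \eqref{E:columns},
$m=n$ has this property, with $U_0=D_0$. Conversely, given $U_0$, let
$U\supseteq^*U_0$ be a finite union of the displayed generators. For each
displayed generator $G$, the set $G-U$ is c.e.\ or a copy of $\overline H$.
So for any member $W$, the set $W-U$ is a finite union of c.e.\ sets and sets
of rank at most $n$. Its rank is thus at most $n$ or infinite.
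\end{proof}

\begin{lemma}
For each $n\in\omega$ there is a c.e.\ set $H$ with $\rk(\overline H)=n$.
\end{lemma}

\begin{proof}
For $n=0$ take a maximal set. Given $H$ for $n$, Theorem~\ref{T:realize}
provides a $\D$-maximal set $A$ and an isomorphism $\theta$ from
$\K_{\{0\}}(H)$ to $\D(A)$. Put $H'=A\cup\theta(D_0)$. The sets
$\theta(R_{0,i})$ are c.e.\ and pairwise disjoint, and each
$\theta(R_{0,i})-H'$ has rank $n$. Hence $\rk(\overline{H'})\ge n+1$.

By Lemma~\ref{L:basic}, for each c.e.\ set $Z$, one of $Z-H'$ and
$\overline Z-H'$ is almost covered by finitely many of the sets
$\theta(R_{0,i})-H'$, and so has rank at most $n$. Thus two disjoint c.e.\
sets cannot both meet $\overline{H'}$ in rank at least $n+1$. It follows that
$\rk(\overline{H'})=n+1$.
\end{proof}

We now have infinitely many nonisomorphic ideals of each of Types 7 and 8.
This completes the deduction of Theorem~\ref{T:main} from
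Theorem~\ref{T:realize}.

\subsection{A question on degrees}

Highness cannot be dropped from Theorem~\ref{T:realize}, since maximal sets
are high \cite{Martin}. Particular ideals may need less.

\begin{question}
Which ideals are isomorphic to $\D(A)$ for a $\D$-maximal set $A$ that is not
high?
\end{question}

\section{Building a $\D$-maximal set with a given ideal}\label{S:build}

We prove Theorem~\ref{T:realize}. The construction uses Friedberg's $e$-states
\cite{Friedberg} and Martin's high permitting \cite{Martin}. It is related to
the marker constructions of $r$-maximal sets in \cite[X.5]{Soare87}, and we
keep the language of balls and pulling used in \cite{CGL}.

\subsection{Overview and notation}

Let $G_0,G_1,\dots$ be uniformly c.e.\ generators of $\I$, and put
\[
V_e=\{0,\dots,e\}\cup G_0\cup\dots\cup G_e.
\]
The members of $\I$ are the c.e.\ subsets of the $V_e$. We build $A$ and an
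injection $\gamma\colon\omega\to\overline A$ that is computable on each $V_e$.
We arrange that every c.e.\ set almost contains or almost misses
$\overline A-\gamma(V_e)$ for some $e$.

Numbers, called \emph{balls}, are kept in \emph{cells} $0,1,2,\dots$ until
they are \emph{dumped} into $A$. At most one ball in cell $k$ is
\emph{marked}, and it is the current candidate for $\gamma(k)$. Cells pull
balls in good states from later cells, subject to two rules. Once $k$ enters
$V_e$, only the cells below $e$ may pull its marked ball. Also, each cell
collects more balls in a given state than all earlier cells can ever take from
it.

\subsubsection*{Heights}
Enumerate the $V_e$ so that $e\in V_{e,0}$ and
$V_{e,s}\subseteq V_{e+1,s}$. Let $\ell_s(k)\le k$ be the least $e$ with
$k\in V_{e,s}$. This is nonincreasing in $s$. At stage $s$, a ball in cell $k$
has \emph{height} $\ell_s(k)$ if it is marked, and height $k$ otherwise.

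\subsubsection*{States}
The \emph{$e$-state} of $x$ at stage $s$ is the binary string of length $e$
whose $i$th digit is $1$ iff $x\in W_{i,s}$. States are ordered
lexicographically, with $0<1$, so the state of a ball never decreases. Cell
$k$ has a \emph{threshold}. This starts at $-\infty$, below all states, and
its later values are $k$-states.

\subsubsection*{Quotas}
Put $T_0=0$, $q_k=2T_k+3$ and $T_{k+1}=T_k+2^kq_k$.

\subsubsection*{Permission}
Fix a c.e.\ set $B\in\mathbf d$ and a function $f\le_TB$ dominating all
computable functions. By the Modulus Lemma \cite[III.3]{Soare87}, $f$ has a
computable approximation $f_s$ with a $B$-computable modulus. Say that $k$ is
\emph{permitted} at stage $s$ if $s\le f_s(k)$ or $f_s(k)\ne f_{s+1}(k)$. Then
$k$ is permitted at some stage $s\ge f(k)$, and $B$ computes a bound on the
stages at which $k$ is permitted.

\subsection{The construction}

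Stage $s$ has four steps.

\medskip\noindent\emph{Step 1 (entry).} Put ball $s$ in cell $s$, unmarked.

\medskip\noindent\emph{Step 2 (pulling).} The cells $k=0,\dots,s$ act in turn.
As long as some ball has height greater than $k$ and $k$-state above the
threshold of cell $k$, the least such ball is \emph{pulled} into cell $k$,
where it is unmarked. If it is the $q_k$th ball that cell $k$ has ever pulled
in this $k$-state, the threshold is raised to this state.

\medskip\noindent\emph{Step 3 (marking).} Consider each nonempty cell $k$. If
it has no marked ball, or if another of its balls has greater
$\ell_s(k)$-state than the marked one, move the mark to a ball of greatest
$k$-state in the cell.

\medskip\noindent\emph{Step 4 (dumping).} Consider each $k\le s$. If $k$ is
permitted, dump all unmarked balls in cell $k$ whose $k$-state is below its
threshold. If $k$ enters $B$ at this stage, also dump the least remaining
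unmarked ball in cell $k$, if there is one.

\subsection{Verification}

Balls move only to earlier cells. Cell $k$ pulls at most $q_k$ balls in each
$k$-state, so the cells below $k$ pull at most $T_k$ balls altogether. Every
threshold eventually leaves $-\infty$. Otherwise, for some $k$, each ball
$s>k$ would be pulled at stage $s$ by one of the cells $0,\dots,k$.

\begin{lemma}\label{L:reserve}
Whenever the threshold of cell $k$ is a state $\tau$, the cell contains at
least $T_k+2$ balls of $k$-state at least $\tau$.
\end{lemma}

\begin{proof}
The cell has pulled $q_k=2T_k+3$ balls in state $\tau$. None of them has been
below the threshold since its arrival. At most $T_k$ have been pulled away,
and at most one has been dumped because $k$ entered $B$.
\end{proof}

Each cell receives only finitely many balls. So its contents, their states,
its threshold and its mark all settle. Let $\tau_k$ be the final threshold of
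cell $k$, and let $\gamma(k)$ be its final marked ball. Then $\gamma$ is an
injection into $\overline A$, and $\gamma(k)\ge k$.

\begin{lemma}\label{L:degree}
$A\equiv_TB$. In particular, $A$ is noncomputable.
\end{lemma}

\begin{proof}
Ball $x$ can be dumped only when some $k\le x$ is permitted or enters $B$.
Hence $A\le_TB$.

Given $k$, use $A$ to find $s$ and $x$ such that, at the end of stage $s$,
cell $k$ contains at least $T_k+2$ balls $\le x$ and no ball $\le x$ is dumped
later. These exist by Lemma~\ref{L:reserve}. At every later time at least two
of those balls are still in the cell, and one of them is unmarked. If $k$
entered $B$ after stage $s$, a ball $\le x$ would be dumped. So $k\in B$ iff
$k\in B_s$.
\end{proof}

Let $j<k$. The ball whose pulling set the threshold $\tau_k$ was passed over
by cell $j$ earlier in the same stage. Therefore $\tau_k\res j\le\tau_j$. For
fixed $e$, the sequence $(\tau_k\res e)_{k\ge e}$ is thus nonincreasing. It
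has a constant value $\sigma_e$ from some $k_e\ge e$ on, and
$\sigma_j=\sigma_e\res j$ for $j\le e$.

For $k>k_e$, let $t_e(k)$ be the first stage at which the threshold of cell
$k$ extends $\sigma_e$. All its later thresholds extend $\sigma_e$ as well.
For each fixed $e$, the function $t_e$ is computable.

\begin{lemma}\label{L:states}
Fix $e$ and $k>k_e$.
\begin{enumerate}
\item[(a)] After Step 2 of any stage, every ball of height greater than $k_e$
has $e$-state at most $\sigma_e$.
\item[(b)] At the end of any stage $s\ge t_e(k)$, the marked ball of cell $k$
has $j$-state at least $\sigma_j$, where $j=\min\{e,\ell_s(k)\}$.
\item[(c)] A ball that receives the mark of cell $k$ at a stage $s\ge t_e(k)$
has $e$-state exactly $\sigma_e$ at that stage.
\end{enumerate}
\end{lemma}

\begin{proof}
A ball as in (a) was passed over by cell $k_e$, so its $k_e$-state is at most
$\tau_{k_e}$. At Step 3 of a stage $s\ge t_e(k)$, cell $k$ contains a ball of
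$e$-state at least $\sigma_e$, by Lemma~\ref{L:reserve}. This gives (b) and
the lower bound in (c). The upper bound in (c) follows from (a), since the
ball had height $k$ before it was marked.
\end{proof}

\begin{lemma}\label{L:freeze}
Fix $e$. For almost all $k$, if $s\ge t_e(k)$ and $\ell_s(k)\le e$, then the
marked ball of cell $k$ at the end of stage $s$ is $\gamma(k)$. Hence the
restriction of $\gamma$ to $V_e$ is partial computable.
\end{lemma}

\begin{proof}
A ball of height at most $e$ can be pulled only by a cell below $e$, and there
are at most $T_e$ such pulls. Discard the cells from which they are made, and
those with $k\le k_e$. In any other cell $k$, the ball marked at the end of
stage $s$ is not pulled while it remains marked, and marked balls are never
dumped. At a later stage $s'$, put $j=\ell_{s'}(k)\le\ell_s(k)$. By
Lemma~\ref{L:states}(b) this ball has $j$-state at least $\sigma_j$, and by
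(a) the unmarked balls of the cell have $j$-state at most $\sigma_j$. So the
mark does not move.
\end{proof}

\begin{lemma}\label{L:cohesive}
For each $e$, almost every $x\in\overline A-\gamma(V_{k_e})$ has final
$e$-state $\sigma_e$.
\end{lemma}

\begin{proof}
Such a ball $x$ comes to rest in some cell $k$. We may ignore finitely many
cells, so assume that $k>k_e$, that $f(k)\ge t_e(k)$, and that
Lemma~\ref{L:freeze} holds for $k$. The final height of $x$ exceeds $k_e$, so
its final $e$-state is at most $\sigma_e$ by Lemma~\ref{L:states}(a). If
$x=\gamma(k)$, equality follows from Lemma~\ref{L:states}(b).

Suppose that $x\ne\gamma(k)$, and let $k$ be permitted at a stage
$s\ge t_e(k)$. The unmarked balls left in cell $k$ at the end of stage $s$
have $e$-state at least $\sigma_e$, and so do all balls that it pulls later.
The only other possibility is that $x$ is the marked ball at the end of stage
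$s$. In that case $\ell_s(k)>e$ by Lemma~\ref{L:freeze}, so $x$ has $e$-state
at least $\sigma_e$ by Lemma~\ref{L:states}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:realize}]
By Lemma~\ref{L:degree}, $A\in\mathbf d$. By Lemma~\ref{L:freeze}, each
$\gamma(V_e)$ belongs to $\D(A)$. By Lemma~\ref{L:cohesive}, if $i<e$ then
$W_i$ almost contains or almost misses $\overline A-\gamma(V_{k_e})$.
Lemma~\ref{L:basic} now shows that $A$ is $\D$-maximal and that the sets
$\gamma(V_e)$ generate $\D(A)$.

We apply Lemma~\ref{L:patch} to $\gamma\colon\omega\to\gamma(\omega)$. The
range almost contains each member of $\D(A)$. Since $\gamma$ is a computable
bijection from $V_e$ onto $\gamma(V_e)$ for each $e$, both $\gamma$ and
$\gamma^{-1}$ carry members to members. If $W\in\I$ is computable, then so is
$\gamma(W)$, because $\gamma(k)\ge k$.

Finally, let $W\in\I$ and suppose that $\gamma(W)$ is computable, with
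complement $W_i$. Put $e=i+1$. The set $\overline A-\gamma(W\cup V_{k_e})$ is
contained in $W_i$, and it is infinite because $A$ is noncomputable. So
$\sigma_e(i)=1$ by Lemma~\ref{L:cohesive}. Consider the computable set
\[
Q=\{k>k_e:\ \ell_{t_e(k)}(k)\le k_e\}\subseteq V_{k_e}.
\]
Let $k>k_e$ with $k\notin Q$. At stage $t_e(k)$, all balls in cell $k$ have
height greater than $k_e$. By Lemma~\ref{L:states}(a) and (b), the ball marked
at the end of that stage has $e$-state $\sigma_e$. By (c), so does any ball
marked later, when it is marked. Hence $\gamma(k)\in W_i$, that is,
$k\notin W$. Thus $W\subseteq^*Q$. On $Q$ the function $\gamma$ is computable,
and $k\in W$ iff $\gamma(k)\in\gamma(W)$. So $W$ is computable, and
Lemma~\ref{L:patch} gives $\I\cong\D(A)$.
\end{proof}

\end{document}
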